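\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{The Spectrum of Dense Random Geometric Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adhikari, Adler, Bobrowski and Rosenthal studied the normalized Laplacian of the random geometric graph $G(n,r)$ on $[-1,1]^d$, with the $L^\infty$ norm and a fixed radius. They showed that for $r=1$ at least $\binom dk$ eigenvalues approach $1-2^{-k}$ and the spectral gap tends to $1/2$, while the limiting gap is larger for $r>1$ and smaller for $r<1$. We give a short, self-contained proof of these results. A trace computation reduces the problem, in every dimension, to a moving average on an interval, whose eigenvalues we bound by hand. The argument also improves the constant $0.3$ in their main theorem to any constant above $1/4$.
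\end{abstract}

\maketitle

\section{Introduction}

For a graph with adjacency matrix $A$ and diagonal degree matrix $D$, the \emph{normalized Laplacian} is
\[
\cL:=I-D^{-1/2}AD^{-1/2}.
\]
Its eigenvalues satisfy $0=\gamma_1\le\gamma_2\le\cdots\le\gamma_n\le2$. The \emph{spectral gap} $\gamma_2$ measures how well the graph is connected \cite{chung}. In a sufficiently dense Erd\H{o}s--R\'enyi graph all eigenvalues other than $\gamma_1$ are close to $1$ \cite{HKP}.

The \emph{random geometric graph} $G(n,r)$, which joins two of $n$ random points when they are within distance $r$ \cite{penrose}, behaves differently. For uniform points in $[-1,1]^d$ with the $L^\infty$ norm, Adhikari, Adler, Bobrowski and Rosenthal \cite{AABR} proved that the gap stays away from $1$ for every fixed $r<2$, and that it tends to exactly $1/2$ when $r=1$. They were motivated by the homology of random Vietoris--Rips complexes.

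Their proof has two parts.\footnote{Our descriptions of \cite{AABR} refer to the arXiv version of April 2020.} In one, the points are sorted into a grid, one coordinate at a time. Concentration of order statistics then gives convergence of the associated kernels in the cut norm, a lemma on the cut norm gives convergence of the eigenvalues, and interlacing is used when $n$ is not a $d$-th power. In the other, the spectrum of the limiting operator is estimated, and for $r=1$ the decisive bound comes from evaluating an integral numerically.

In this paper we shorten both parts. We replace the first by the observation that the trace of a power of $I-\cL$ is a Riemann sum, whose limit factors over the coordinates. This handles all $n$ and $d$ at once, and no operator on the $d$-dimensional cube is needed. In the second, a single contraction estimate bounds the nontrivial even spectrum for all $r\ge1$. Once that is done, the inequality $(1+u)(1+v)\ge1+u+v$ takes the place of the numerical integration. Apart from the strong law of large numbers and the spectral theorem, we use only textbook real analysis.

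\medskip
\paragraph{\bf Earlier work.}
From \cite{AABR} we take the limiting operator, its product structure, the splitting into even and odd functions, the test function $x$, the maximum principle, and the idea of bounding eigenvalues by the sum of their squares. The use of traces is classical. Closest to Section~\ref{sec:conv} are Bordenave's treatment of adjacency matrices on the torus \cite[Theorem 1]{bordenave} and the passage from cycle densities to eigenvalues in the theory of graph limits \cite{BCLSV}. General convergence theorems are available for sampled kernels \cite{KG} and for normalized Laplacians \cite{vLBB,DGKR}; see \cite{ASV} for a recent application of the former kind to geometric graphs. They do not locate the limiting eigenvalues, and we use none of them. Our contraction estimate is a computation of Dobrushin's ergodic coefficient \cite{dobrushin}, and the weighted supremum bound next to it is the usual Collatz--Wielandt argument.

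\section{Main results}

Fix $d\ge1$ and $0<r<2$. Let $X_1,X_2,\ldots$ be independent points with the uniform law $\nu$ on $B:=[-1,1]^d$, and put $h(x,y):=\one_{\|x-y\|_\infty\le r}$. As in \cite{AABR}, each vertex counts as its own neighbor, so that
\[
A_n:=\big(h(X_i,X_j)\big)_{i,j\le n},\qquad \deg_n(i):=\sum_{j\le n}h(X_i,X_j),\qquad W_n:=D_n^{-1/2}A_nD_n^{-1/2},
\]
where $D_n$ is the diagonal matrix of the degrees. Since $W_n$ is symmetric and similar to the stochastic matrix $D_n^{-1}A_n$, its eigenvalues can be listed as $1=\lambda_1^{(n)}\ge\cdots\ge\lambda_n^{(n)}\ge-1$. We write
\[
\mu_n:=\sum_{i=1}^n\delta_{\lambda_i^{(n)}},\qquad \gamma_2^{(n)}:=1-\lambda_2^{(n)}.
\]

The following are the results of \cite[Section 2]{AABR}. There the first is stated with $c=0.3$, and the second with the strict upper bound $1/2$ alone.

\begin{thm}\label{thm:one}
Let $r=1$. With probability one, both of the following hold.
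\begin{enumerate}
\item For every $\delta>0$ and $0\le k\le d$, and for all large $n$,
\[
\mu_n\big((2^{-k}-\delta,2^{-k}+\delta)\big)\ge\binom dk.
\]
\item For every $c>1/4$ and every $I\subset\R\setminus[-c,c]$ with $1/2\notin\partial I$, and for all large $n$,
\[
\mu_n(I)=\delta_1(I)+d\,\delta_{1/2}(I).
\]
\end{enumerate}
\end{thm}

\begin{remark}
The condition $1/2\notin\partial I$ is not written in \cite{AABR}, but it is implicit there, since eigenvalues are counted only beyond thresholds that avoid the limiting spectrum. It cannot be dropped: Appendix~\ref{app} shows that the conclusion is false for $I=\{1/2\}$.
\end{remark}

\begin{thm}\label{thm:large}
Let $1<r<2$. With probability one,
\[
\limsup_{n\to\infty}\max_{2\le k\le n}|\lambda_k^{(n)}|\le\max\Big\{1-\frac r2,\ 3-2\sqrt2\Big\}<\frac12.
\]
\end{thm}

\begin{thm}\label{thm:small}
Let $0<r<1$. With probability one, $\liminf_{n\to\infty}\lambda_2^{(n)}>1/2$.
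\end{thm}

\begin{corollary}\label{cor}
With probability one, the spectral gap satisfies the following.
\begin{enumerate}
\item For $r=1$, $\gamma_2^{(n)}\to1/2$.
\item For $1<r<2$, $\ 1/2<\liminf\gamma_2^{(n)}\le\limsup\gamma_2^{(n)}<1$.
\item For $0<r<1$, $\ 0<\liminf\gamma_2^{(n)}\le\limsup\gamma_2^{(n)}<1/2$.
\end{enumerate}
\end{corollary}

\section{Outline of the proofs}

For $x\in[-1,1]$, let $J_x:=[x-r,x+r]\cap[-1,1]$, and let $\ell(x)\ge r$ be the length of $J_x$. The limiting operator is the moving average
\[
Pg(x):=\frac1{\ell(x)}\int_{J_x}g(y)\,dy.
\]
On the space $L^2([-1,1],\ell(x)\,dx)$ it has the bounded symmetric kernel
\[
p(x,y)=\frac{\one_{|x-y|\le r}}{\ell(x)\ell(y)}.
\]
By the spectral theorem there is an orthonormal basis of eigenfunctions $\varphi_1,\varphi_2,\ldots$, with real eigenvalues $\theta_i$, such that $\sum_i\theta_i^2<\infty$ and $p=\sum_i\theta_i\,\varphi_i\otimes\varphi_i$ in $L^2$. Pairing $p$ with the kernel $\sum_i\theta_i^{k-1}\varphi_i\otimes\varphi_i$ of $P^{k-1}$ gives the trace formula
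\begin{equation}\label{eq:trace}
\sum_i\theta_i^k=\int_{[-1,1]^k}\prod_{j=1}^k\frac{\one_{|x_j-x_{j+1}|\le r}}{\ell(x_j)}\,dx_1\cdots dx_k,\qquad k\ge2,
\end{equation}
where $x_{k+1}:=x_1$.

We take $\varphi_1$ constant, so that $\theta_1=1$. As $P$ commutes with the reflection $x\mapsto-x$, we may take each $\varphi_i$ to be even or odd. As $Pg$ is always continuous, so is $\varphi_i$ whenever $\theta_i\ne0$. The proof has two steps.

\medskip
\noindent{\bf Step I:} We bound the eigenvalues $\theta_i$. This is done in Section~\ref{sec:limit}.

\medskip
\noindent{\bf Step II:} We show in Section~\ref{sec:conv} that, away from $0$, the measures $\mu_n$ converge to
\begin{equation}\label{eq:mu}
\mu:=\sum_{i_1,\ldots,i_d\ge1}\delta_{\theta_{i_1}\cdots\theta_{i_d}}.
\end{equation}

\medskip
The two steps are combined in Section~\ref{sec:proofs}.

\section{The spectrum of the limiting operator}\label{sec:limit}

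\subsection{All radii}
Set
\[
\beta:=\sup_{i\ge2}\theta_i,\qquad\rho:=\sup_{i\ge2}|\theta_i|.
\]

\begin{lemma}\label{lem:general}
For $0<r<2$ we have $0<\beta\le\rho<1$. If $r<1$, then $\beta>1/2$.
\end{lemma}

\begin{proof}
Suppose that $|\theta_i|\ge1$, and let $x$ maximize $|\varphi_i|$. The average of $\varphi_i$ over $J_x$ has absolute value at least $\max|\varphi_i|$, which forces $\varphi_i$ to be constant on $J_x$. This applies to every maximizer, so the set $\{\varphi_i=\varphi_i(x)\}$ is both open and closed in $[-1,1]$. Hence $\varphi_i$ is constant and $i=1$. Since $\theta_i\to0$, it follows that $\rho<1$.

The function $f(x)=x$ is orthogonal to $\varphi_1$, so $\beta\ge\langle Pf,f\rangle/\langle f,f\rangle$. Now $Pf$ is odd, and $Pf(x)$ is the midpoint of $J_x$. Thus, for $0<x\le1$,
\begin{equation}\label{eq:mid}
Pf(x)=\begin{cases}\min\{x,\ (x+1-r)/2\},& r\le1,\\ \max\{0,\ (x+1-r)/2\},& r\ge1.\end{cases}
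\end{equation}
This is nonnegative, positive near $x=1$, and larger than $x/2$ if $r<1$. Both lower bounds on $\beta$ follow.
\end{proof}

\subsection{The case $1\le r<2$}
In this range, for $0\le x\le1$, we have $J_x=[-s,1]$ with $s=s(x):=\min\{r-x,1\}\in[0,1]$. Therefore
\begin{equation}\label{eq:fold}
Pg(x)=\frac1{1+s}\Big(\int_0^1g+\int_0^sg\Big)\quad\text{for even }g,\qquad
Pg(x)=\frac1{1+s}\int_s^1g\quad\text{for odd }g.
\end{equation}

\begin{lemma}\label{lem:parity}
Let $1\le r<2$ and $i\ge2$. If $\varphi_i$ is even, then $|\theta_i|\le3-2\sqrt2<1/4$. If $\varphi_i$ is odd, then $|\theta_i|\le1-r/2$.
\end{lemma}

\begin{proof}
Write $g=\varphi_i$, and assume that $\theta_i\ne0$.

Suppose that $g$ is even. By \eqref{eq:fold}, $Pg(x)=\int_0^1g\,w_{s(x)}$, where $w_s:=(1+\one_{[0,s]})/(1+s)$ is a probability density on $[0,1]$. For $0\le s\le t\le1$, the difference $w_t-w_s$ is nonnegative on $(s,t]$ and nonpositive elsewhere. With $q:=(1+s)/(1+t)$, its positive and negative parts therefore each have mass
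\[
(t-s)\Big(\frac2{1+t}-\frac1{1+s}\Big)=3-2q-\frac1q\le3-2\sqrt2.
\]
Writing $\osc g:=\max g-\min g>0$, we obtain $|\theta_i|\osc g=\osc Pg\le(3-2\sqrt2)\osc g$.

Suppose that $g$ is odd, and note that $1-s(x)\le(2-r)x$ on $[0,1]$. By \eqref{eq:fold}, $|\theta_ig(x)|\le(2-r)x\max|g|$, so $M:=\sup_{0<x\le1}|g(x)|/x$ is finite and positive. Using \eqref{eq:fold} again,
\[
|\theta_ig(x)|\le\frac M{1+s}\int_s^1y\,dy=M\,\frac{1-s}2\le\Big(1-\frac r2\Big)Mx.
\]
Dividing by $x$ and taking the supremum gives $|\theta_i|\le1-r/2$.
\end{proof}

\subsection{The case $r=1$}

\begin{lemma}\label{lem:one}
Let $r=1$. The eigenvalues can be indexed so that $\theta_1=1$, $\theta_2=1/2$, and $|\theta_i|<1/4$ for all $i\ge3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}, only the odd eigenfunctions need to be considered. By \eqref{eq:mid}, one of them is $f(x)=x$, with eigenvalue $1/2$. Restrict odd functions to $[0,1]$, where $\ell(x)=2-x$. By \eqref{eq:fold}, $P$ then acts on $L^2([0,1],\ell(x)\,dx)$ with kernel $\one_{x+y\ge1}/(\ell(x)\ell(y))$. The sum of its squared eigenvalues is the squared $L^2$ norm of this kernel. Substituting $u=1-x$ and $v=1-y$, and using $(1+u)(1+v)\ge1+u+v$, we get
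\[
\sum_{i:\ \varphi_i\text{ odd}}\theta_i^2=\iint_{\substack{u,v\ge0\\u+v\le1}}\frac{du\,dv}{(1+u)(1+v)}\le\int_0^1\frac{z\,dz}{1+z}=1-\log2<\frac14+\frac1{16}.
\]
The eigenvalue $1/2$ contributes $1/4$ to the sum, so every other term is less than $1/16$.
\end{proof}

\section{Spectral convergence}\label{sec:conv}

\begin{lemma}\label{lem:conv}
With probability one, the following holds. For every Borel set $I\subset\R$ with $0\notin\overline I$ and $\mu(\partial I)=0$, we have $\mu_n(I)=\mu(I)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\nu_n:=\frac1n\sum_{i\le n}\delta_{X_i}$, and call a product of intervals a \emph{box}. By the strong law of large numbers, almost surely $\nu_n(Q)\to\nu(Q)$ for all of the countably many boxes $Q\subset B$ with rational corners. Fix such a sample. Given a fine rational grid, every box lies between two grid boxes of almost equal volume. Hence
\begin{equation}\label{eq:boxes}
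\sup_{Q\text{ a box}}|\nu_n(Q)-\nu(Q)|\to0.
\end{equation}
The set $\{y\in B:h(x,y)=1\}$ is a box. Its $\nu$-measure $H(x)$ is the product of $\ell/2$ over the coordinates of $x$, so $H$ is continuous and $H\ge(r/2)^d$. By \eqref{eq:boxes},
\begin{equation}\label{eq:deg}
\deg_n(i)=(1+o(1))\,nH(X_i),\qquad\text{uniformly in }i\le n.
\end{equation}

Fix $k\ge2$, and define $F(x_1,\ldots,x_k):=\prod_{j=1}^kh(x_j,x_{j+1})/H(x_j)$ on $B^k$, with $x_{k+1}:=x_1$. Expanding the trace into nonnegative terms and applying \eqref{eq:deg},
\[
\tr W_n^k=\tr(D_n^{-1}A_n)^k=\frac{1+o(1)}{n^k}\sum_{i_1,\ldots,i_k\le n}F(X_{i_1},\ldots,X_{i_k})=(1+o(1))\int F\,d\nu_n^{\otimes k}.
\]
The function $F$ is bounded, and is continuous outside the null set on which $\|x_j-x_{j+1}\|_\infty=r$ for some $j$. It is therefore Riemann integrable, that is, it lies between two step functions with arbitrarily close integrals. By \eqref{eq:boxes}, $\nu_n^{\otimes k}$ converges to $\nu^{\otimes k}$ on boxes, hence on step functions, and hence on $F$. Finally, $h$, $H$ and $\nu$ are products over the $d$ coordinates, so $\int F\,d\nu^{\otimes k}$ is the $d$-th power of the integral in \eqref{eq:trace}. Altogether,
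\[
\int t^k\,\mu_n(dt)=\tr W_n^k\longrightarrow\Big(\sum_i\theta_i^k\Big)^d=\int t^k\,\mu(dt),\qquad k\ge2.
\]

The finite measures $t^2\mu_n(dt)$ and $t^2\mu(dt)$ are supported on $[-1,1]$, the latter by Lemma~\ref{lem:general}. We have shown that all their moments converge, so they converge weakly, by the Weierstrass approximation theorem. The function $t^{-2}\one_I(t)$ is bounded, and its discontinuities lie in the null set $\partial I$. Integrating it gives $\mu_n(I)\to\mu(I)$, and a convergent sequence of integers is eventually constant.
\end{proof}

\section{Proofs of Theorems \ref{thm:one}, \ref{thm:large} and \ref{thm:small}}\label{sec:proofs}

We work on the event of Lemma~\ref{lem:conv}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma~\ref{lem:one}, the terms of \eqref{eq:mu} with all indices in $\{1,2\}$ sum to $\sum_{k=0}^d\binom dk\delta_{2^{-k}}$, and all other terms are supported in $(-1/4,1/4)$.

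For (1), decrease $\delta$ so that $\delta<2^{-k}$ and neither endpoint of the interval is an atom of $\mu$, and apply Lemma~\ref{lem:conv}.

For (2), we may assume that $c<1/2$. Outside $[-1/4,1/4]$ the measure $\mu$ equals $\delta_1+d\,\delta_{1/2}$. Since $1/2\notin\partial I$, there is an open interval $U\subset(c,3/4)$ around $1/2$ which is either contained in $I$ or disjoint from it. By Lemma~\ref{lem:conv}, for all large $n$ exactly $d+1$ eigenvalues of $W_n$ lie outside $[-c,c]$, and exactly $d$ of them lie in $U$. The remaining one is $\lambda_1^{(n)}=1$, and the claim follows.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:large} and \ref{thm:small}, and of Corollary \ref{cor}]
Every product in \eqref{eq:mu} other than $\theta_1^d=1$ has absolute value at most $\rho$, and the numbers $\theta_i$, $i\ge2$, occur among these products. Hence $\mu(\R\setminus[-c,c])=1$ for $\rho<c<1$, and $\mu((c,\infty))\ge2$ for $0<c<\beta$. Applying Lemma~\ref{lem:conv} to these sets, with $\pm c$ not atoms of $\mu$, gives
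\[
\beta\le\liminf_{n\to\infty}\lambda_2^{(n)}\le\limsup_{n\to\infty}\max_{2\le k\le n}|\lambda_k^{(n)}|\le\rho.
\]
For $r<1$, Lemma~\ref{lem:general} gives $1/2<\beta\le\rho<1$. For $r=1$, Lemma~\ref{lem:one} gives $\beta=\rho=1/2$. For $r>1$, Lemmas~\ref{lem:general} and~\ref{lem:parity} give $0<\beta\le\rho\le\max\{1-r/2,\,3-2\sqrt2\}$. All three statements follow.
\end{proof}

\section{Conclusion}

Randomness entered the proofs only through \eqref{eq:boxes}. The three theorems and the corollary therefore hold for every sequence of points that is equidistributed in the cube, and for all $r\in(0,2)$ simultaneously. They also hold if the loops are deleted, because by \eqref{eq:deg} this changes $W_n$ by $O(1/n)$ in operator norm and leaves $\lambda_1^{(n)}=1$. We have not addressed the conjectures of \cite{AABR} on the dependence of the gap on $r$ and on other norms.

\appendix

\section{The boundary condition in Theorem \ref{thm:one}}\label{app}

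This appendix is not used in the proofs above. We show that for $d=r=1$, almost surely, $\mu_n(\{1/2\})=0$ for infinitely many $n$.

Almost surely, $X_n\to0$ along a subsequence, and we restrict $n$ to it. Suppose that $1/2$ is an eigenvalue of both $W_n$ and $W_{n-1}$ for all large such $n$. Put $S_n:=2A_n-D_n$, and choose $g\in\R^n$ with $S_ng=0$ and $\sum_ig_i^2=n$. Let $m:=\frac1n\sum_ig_i$.

By \eqref{eq:deg}, $1/2-o(1)\le\deg_n(i)/n\le1$, so $2A_ng=D_ng$ gives $\max_i|g_i|=O(1)$. Vertex $n$ is adjacent to all but $o(n)$ vertices, so $g_n=2m+o(1)$. Also $\sum_i\deg_n(i)g_i=\one^TS_ng=0$, and hence
\[
|m|=\frac1n\Big|\sum_i\Big(1-\frac{4\deg_n(i)}{3n}\Big)g_i\Big|\le\frac13+o(1).
\]
Let $\tilde g:=(g_1,\ldots,g_{n-1})$. Removing the terms that involve vertex $n$ from $g^TS_ng=0$, we find that for large $n$,
\[
\tilde g^TS_{n-1}\tilde g=-g_n^2+\sum_{j<n}h(X_n,X_j)\,(g_j^2+g_n^2-4g_ng_j)=n\big(1-4m^2+o(1)\big)\ge\frac n2.
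\]
Moreover, $\one^TS_{n-1}\one\ge n^2/3$ and $\one^TS_{n-1}\tilde g=\one^TS_ng+O(n)=O(n)$. Thus $\one$ and $\tilde g$ span a plane on which $S_{n-1}=D_{n-1}^{1/2}(2W_{n-1}-I)D_{n-1}^{1/2}$ is positive definite, and so $\lambda_2^{(n-1)}>1/2$. By Theorem~\ref{thm:one}, only two eigenvalues of $W_{n-1}$ exceed $0.3$ when $n$ is large. Hence $1/2$ is not an eigenvalue of $W_{n-1}$, a contradiction.

\end{document}
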